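\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qtr}{\mathbb{Q}^{\mathrm{tr}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\LTC}{\mathrm{LTC}}
\newcommand{\Rat}{\mathrm{Rat}}
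\newcommand{\tors}{\mathrm{tors}}

\title{On Stark's conjectures and ideal class characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be an Artin character of a number field.
We show that a power of its $L$-function is a quotient of products of $L$-functions of two kinds:
those of ideal class characters of totally imaginary fields, and those of totally odd characters of totally real fields.
Consequently, the algebraicity predicted by Stark's conjecture holds for all Artin characters
if it holds for ideal class characters of totally imaginary fields.
The odd part of the strong Stark conjecture admits a similar reduction.
We also show that if the $p$-adic Stark conjecture at $s=1$ holds for ideal class characters of totally real fields then,
up to roots of unity, its defect at any totally even character is a product of local constants.
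\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $L/K$ be a finite Galois extension of number fields and let $\chi$ be a character of $\Gal(L/K)$.
Stark's conjecture, in the formulation of Tate \cite{Tate}, concerns the quotient $A(\chi)$ of a regulator
by the leading term at $s=0$ of the Artin $L$-function of $\chi$.
It predicts that $A(\chi)$ is algebraic and depends Galois-equivariantly on $\chi$.
Chinburg's `strong Stark conjecture' \cite{Chinburg} specifies the fractional ideal generated by $A(\chi)$.
When $L$ is totally real, the `$p$-adic Stark conjecture at $s=1$' compares this situation with its $p$-adic counterpart.

Stark's conjecture is known for rational-valued characters, for totally odd characters of totally real fields,
and for linear characters of $\Q$ and of imaginary quadratic fields (see \cite{Tate}).
There has been recent progress over real quadratic fields by Radchenko and Wheeler,
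and over complex cubic fields by Zhang; see \cite[\S 1]{Zhang} for an account.
Johnston and Nickel \cite{JN} proved the $p$-adic conjecture for absolutely abelian characters and,
under Leopoldt's conjecture, for virtual permutation characters.
(Leopoldt's conjecture is addressed in the recent preprint \cite{ATG}, which we do not use.)

Brauer induction reduces each of these conjectures to ray class characters of arbitrary conductor.
As long as one stays inside a fixed extension $L/K$, the conductor cannot in general be removed.
The aim of this article is to show that it can be removed, at the cost of extracting a root, once all number fields are considered together.
Informally, an analogue of Kronecker's first limit formula for every number field would yield an analogue of the second.

By an \emph{ideal class character} of a number field we mean a character of its ordinary class group, viewed as a Galois character.
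A linear character of a totally real field has \emph{parity} $\varepsilon \in \{\pm 1\}$ if it takes the value $\varepsilon$
at every complex conjugation. We write $\ind_{K}^{\Q}$ for induction between absolute Galois groups.
Our main result is the following unconditional induction theorem.

\begin{theorem}\label{thm:induction}
Let $\rho$ be a virtual Artin character of $\Q$, let $S$ be a finite set of primes and let $\varepsilon \in \{\pm 1\}$.
Then there are an integer $n \geq 1$ and a relation
\[
n\rho = \sum_{i} a_{i} \, \ind_{K_{i}}^{\Q} \xi_{i} + \sum_{k} b_{k} \, \ind_{F_{k}}^{\Q} \chi_{k},
\qquad a_{i}, b_{k} \in \Z,
\]
in which
\begin{enumerate}
\item[(i)] $K_{i}$ is a totally imaginary number field and $\xi_{i}$ is an ideal class character of $K_{i}$
that is trivial on every prime ideal above $S$;
\item[(ii)] $F_{k}$ is a totally real number field and $\chi_{k}$ is a linear character of $F_{k}$ of parity $\varepsilon$.
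\end{enumerate}
\end{theorem}

Neither the multiplier $n$ nor the terms in (ii) can be omitted (see \S \ref{subsec:optimal}).
Taking $\varepsilon=-1$ and using theorems of Siegel \cite{Siegel} and Nickel \cite{Nickel}, we obtain the following.

\begin{theorem}\label{thm:stark}
Let $\mathcal{C}$ be the collection of all ideal class characters of all totally imaginary number fields,
and let $\chi$ be any Artin character of any number field.
\begin{enumerate}
\item[(i)] If $A(\xi)$ is algebraic for all $\xi \in \mathcal{C}$, then $A(\chi)$ is algebraic.
\item[(ii)] If Stark's conjecture holds for all $\xi \in \mathcal{C}$, then it holds for $n\chi$ for some $n \geq 1$.
\item[(iii)] Let $p$ be an odd prime. Suppose that Stark's conjecture holds for $\chi$ and for all $\xi \in \mathcal{C}$.
If the $p$-part of the strong Stark conjecture holds for all $\xi \in \mathcal{C}$, then it holds for $\chi$.
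\end{enumerate}
\end{theorem}

The $p$-adic Stark conjecture at $s=1$ is formulated only for totally even characters, and so totally odd characters are of no help there.
We show instead that if it holds for ideal class characters of totally real fields, then modulo roots of unity
its defect at an arbitrary character is a product of local constants at the ramified primes (Theorem \ref{thm:p-adic}).
We also describe what would follow from the conjecture for tensor products of the two kinds of character treated in \cite{JN}
(Theorem \ref{thm:twists}).

We stress that these applications are reduction theorems.
They do not prove Stark's conjecture or its $p$-adic analogue for any new character,
and so they fall short of the main problem left open by \cite{JN}.

The method is to multiply an Artin character by locally constant cut-off functions on the absolute Galois group,
and to write these functions in terms of permutation characters.
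The ingredients are classical: Artin's proof of his induction theorem,
the theorem of F.~K.~Schmidt that distinct decomposition groups intersect trivially,
and the removal of ramification by base change, as in genus theory and Abhyankar's lemma.
Matching given local data by auxiliary global characters is familiar from Deligne's work on local constants \cite{Deligne},
and Theorem \ref{thm:twists} rests on Chebotarev's device of crossing with a cyclotomic extension.
For reductions that take place inside a fixed extension, see \cite{Tate} and \cite[\S 7.3]{JN}.

\subsection*{Notation and conventions}
Number fields are subfields of $\Qbar \subset \C$, and all characters have finite image.
We use the following notation:

\medskip

\begin{tabular}{ll}
$\Qtr$ & the maximal totally real subfield of $\Qbar$\\
$\Gamma$, $\Gamma^{+}$ & the groups $\Gal(\Qbar/\Q)$ and $\Gal(\Qtr/\Q)$\\
$c$ & complex conjugation, as an element of $\Gamma$\\
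$\sigma_{a}$ & the automorphism $\zeta \mapsto \zeta^{a}$ of $\Q^{\mathrm{ab}}$, for $a \in \widehat{\Z}^{\times}$\\
$\langle x \rangle$ & the closed subgroup generated by $x$\\
$\one_{X}$ & the indicator function of a set $X$\\
\end{tabular}

\medskip
\noindent
The trivial character is denoted by $1$. Functions on $\Gamma^{+}$ are also viewed as functions on $\Gamma$.

\section{Algebraic preliminaries}

\subsection{Characters of profinite groups}
Let $\G$ be a profinite group. We write $R(\G)$ for its ring of virtual complex characters
and regard $\Q R(\G) := \Q \otimes_{\Z} R(\G)$ as a ring of functions on $\G$.

\begin{lemma}\label{lem:criterion}
A locally constant class function $f : \G \rightarrow \Q^{\mathrm{ab}}$ lies in $\Q R(\G)$ if and only if
$f(x^{a}) = \sigma_{a}(f(x))$ for all $x \in \G$ and $a \in \widehat{\Z}^{\times}$.
\end{lemma}

\begin{proof}
Every character satisfies the condition. Conversely, $f$ factors through a finite quotient $G$.
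If $f$ satisfies the condition and $\chi$ is an irreducible character of $G$, then the substitution $x \mapsto x^{a}$ shows that
$\langle f, \chi \rangle_{G}$ is fixed by every $\sigma_{a}$. Hence it is rational.
\end{proof}

\begin{definition}
A subset of $\G$ is \emph{stable} if it is preserved by conjugation and by the maps $x \mapsto x^{a}$ for $a \in \widehat{\Z}^{\times}$.
For $f \in \Q R(\G)$ we set
\[
X(f) := \{ x \in \G : f(x) \notin \Q \}.
\]
\end{definition}

\begin{remark}\label{rmk:stable}
We shall use the following facts without further comment.
If $X$ is stable and clopen then $\one_{X} \in \Q R(\G)$ by Lemma \ref{lem:criterion}.
For $f \in \Q R(\G)$, the support of $f$, the set $X(f)$ and the sets $f^{-1}(q)$ with $q \in \Q$ are stable and clopen,
and $X(f)$ contains no element of order $1$ or $2$.
Finitely many pairwise disjoint closed sets have pairwise disjoint images in some finite quotient of $\G$.
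If they are stable, they therefore have pairwise disjoint stable clopen neighbourhoods.
\end{remark}

\subsection{Artin induction with prescribed support}
The next lemma records what the usual proof of Artin's induction theorem gives.

\begin{lemma}\label{lem:artin}
Let $N$ be an open normal subgroup of $\G$ and let $X$ be a stable union of cosets of $N$.
Then there are finitely many $q_{i} \in \Q$, $x_{i} \in X$ and subgroups $H_{i}$ with $N \leq H_{i} \leq \langle x_{i} \rangle N$ such that
\[
f \cdot \one_{X} = \sum_{i} q_{i} \, \ind_{H_{i}}^{\G}(f|_{H_{i}}) \quad \text{for every } f \in \Q R(\G).
\]
\end{lemma}

\begin{proof}
Since $f \cdot \ind_{H}^{\G} 1 = \ind_{H}^{\G}(f|_{H})$, it is enough to treat $f=1$.
We may then suppose that $N$ is trivial and that $X$ consists of the generators of the conjugates of one cyclic subgroup $C$.
By M\"obius inversion, the indicator function of the set of generators of $C$ is
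\[
\sum_{H \leq C} \frac{\mu([C:H])}{[C:H]} \, \ind_{H}^{C} 1 .
\]
Inducing this function to $\G$ gives $[N_{\G}(C):C] \cdot \one_{X}$.
\end{proof}

\section{Decomposition groups}\label{sec:decomposition}

In this section and the next, $\Lambda$ denotes either $\Qbar$ or $\Qtr$, and $\G = \Gal(\Lambda/\Q)$.
For a finite place $w$ of $\Lambda$ let $D_{w} \leq \G$ be its decomposition group.
For a finite set of primes $S$ we put
\[
Z_{S} := \bigcup_{\ell \in S} \bigcup_{w \mid \ell} D_{w}.
\]
This set is stable, and it is compact because the groups $D_{w}$ with $w \mid \ell$ form a single conjugacy class.
We write $Z_{\ell}$ for $Z_{\{\ell\}}$. When both fields are in play, $Z_{S}$ lies in $\Gamma$ and $Z_{S}^{+}$ denotes its image in $\Gamma^{+}$.

\subsection{Independence}
For $\Lambda=\Qbar$, part (i) below is the theorem of F.~K.~Schmidt (see \cite[(12.1.3)]{NSW}).
We include the argument because we also need it for $\Qtr$.

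\begin{lemma}\label{lem:schmidt}
\begin{enumerate}
\item[(i)] If $w \neq w'$ are finite places of $\Lambda$, then $D_{w} \cap D_{w'}$ is trivial.
\item[(ii)] If $w$ is a finite place of $\Qbar$, then the map $D_{w} \rightarrow \Gamma^{+}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H = D_{w} \cap D_{w'}$ and $M = \Lambda^{H}$.
As $H$ fixes $w$ and permutes the places above $w|_{M}$ transitively, $w$ and $w'$ have different restrictions to $M$.
Suppose that $M \neq \Lambda$, and let $f \in M[T]$ be the minimal polynomial of an element of $\Lambda \setminus M$, of degree $d \geq 2$.
Choose a number field $F \subset M$ that contains the coefficients of $f$ and on which $w$ and $w'$ differ.

By weak approximation there is a monic $g \in F[T]$ of degree $d$ that is as close as we like to $f$ at $w$,
and to $(T-1)\cdots(T-d)$ at $w'$ and at every real place of $F$.
If $\Lambda = \Qtr$ then $F$ is totally real, and so are the roots of $g$. Thus in both cases $g$ splits over $\Lambda$.

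The group $H$ acts on $\Lambda$ by isometries for both $w$ and $w'$.
By continuity of roots, $w$-adic proximity gives an $H$-equivariant bijection between the roots of $g$ and those of $f$.
Hence $H$ permutes the roots of $g$ transitively.
In the same way, $w'$-adic proximity gives an $H$-equivariant bijection between the roots of $g$ and $\{1,\ldots,d\}$.
Hence $H$ fixes every root of $g$, a contradiction.

(ii) Let $1 \neq y \in D_{w}$ and let $f \in \Q[T]$ be the minimal polynomial of an element moved by $y$.
Choose a monic $g \in \Q[T]$ of the same degree that is close to $f$ at $w$ and has only real roots.
As in (i), $y$ moves a root of $g$, and this root lies in $\Qtr$.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $x \in \G$.
\begin{enumerate}
\item[(i)] If $\langle x \rangle$ contains a non-trivial element of $Z_{S}$, then $x \in Z_{S}$.
\item[(ii)] If $\Lambda = \Qbar$ and $\langle x \rangle$ contains a conjugate of $c$, then $x$ is conjugate to $c$.
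\end{enumerate}
\end{corollary}

\begin{proof}
Let $1 \neq y \in \langle x \rangle \cap D_{w}$. Since $x$ commutes with $y$, we have $y \in D_{w} \cap D_{xw}$.
Lemma \ref{lem:schmidt} (i) gives $xw=w$, which proves (i).
For (ii) we may suppose that $c \in \langle x \rangle$.
Then $x$ preserves the real closed field $\Qbar \cap \R$, which has no non-trivial automorphism. So $x \in \{1,c\}$, and hence $x=c$.
\end{proof}

\subsection{Extension of local characters}

\begin{lemma}\label{lem:extension}
Let $S$ be a non-empty finite set of primes. For each $\ell \in S$ let $w_{\ell} \mid \ell$ be a place of $\Qtr$ and let
$\theta_{\ell} \in \Q R(D_{w_{\ell}})$. Suppose that $\theta_{\ell}(1)$ is independent of $\ell$.
Then some $\psi \in \Q R(\Gamma^{+})$ restricts to $\theta_{\ell}$ for every $\ell \in S$.
\end{lemma}

\begin{proof}
Define $\theta$ on $Z_{S}^{+}$ by $\theta(gyg^{-1}) = \theta_{\ell}(y)$ for $g \in \Gamma^{+}$ and $y \in D_{w_{\ell}}$.
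To see that this is unambiguous, suppose that $gyg^{-1} = g'y'g'^{-1} \neq 1$ with $y' \in D_{w_{\ell'}}$.
Then $gw_{\ell} = g'w_{\ell'}$ by Lemma \ref{lem:schmidt} (i). Hence $\ell=\ell'$, and $y$ and $y'$ are conjugate in $D_{w_{\ell}}$.

The function $\theta$ has finitely many fibres, each of which is compact.
Their images in a suitable finite quotient $G$ of $\Gamma^{+}$ are therefore disjoint, and $\theta$ descends to the image of $Z_{S}^{+}$ in $G$.
This image is stable, and so the extension of $\theta$ by zero is a class function on $G$ that satisfies the criterion of Lemma \ref{lem:criterion}.
\end{proof}

\section{The induction theorem}

\subsection{Cutting off away from the ramified primes}
We say that $\rho \in \Q R(\G)$ is \emph{unramified outside $S$} if it factors through $\Gal(L/\Q)$ for a number field $L$
that is unramified at all primes outside $S$.

\begin{definition}
Let $J_{S} \subset \Q R(\G)$ be the $\Q$-span of the characters $\ind_{K}^{\Q} \xi$,
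where $\xi$ is an ideal class character of $K$ that is trivial on the prime ideals above $S$.
Here $K$ runs over the totally imaginary number fields if $\Lambda=\Qbar$, and over the totally real number fields if $\Lambda=\Qtr$.
Put $J_{S}' := J_{S} + \Q \cdot 1$.
\end{definition}

Note that $J_{S'} \subset J_{S}$ if $S \subset S'$, and that $J_{S}'=J_{S}$ if $\Lambda=\Qtr$.

\begin{prop}\label{prop:cutoff}
Let $\rho \in \Q R(\G)$ be unramified outside $S$ and let $X \subset \G$ be a stable clopen set disjoint from $Z_{S}$.
If $\Lambda=\Qbar$, suppose also that $c \notin X$. Then $\rho \cdot \one_{X} \in J_{S}$.
\end{prop}

\begin{example}
Genus theory provides the prototype.
Let $\chi_{1},\chi_{2}$ be independent characters of prime order $p$ of a totally imaginary field $K$, with coprime conductors,
and put $\varphi=(\chi_{1}-1)(\chi_{2}-1)$.
For $1 \leq a < p$ let $K_{a}$ be the field cut out by $\chi_{1}\chi_{2}^{a}$.
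Both characters become unramified over $K_{a}$, and $p\varphi = \sum_{a} \ind_{K_{a}}^{K}(\varphi|_{K_{a}})$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:cutoff}]
Choose $L$ as above and put $N_{0} = \Gal(\Lambda/L)$.
Let $B$ be the set $Z_{S} \setminus N_{0}$, together with the conjugacy class of $c$ if $\Lambda=\Qbar$.
Then $B$ is compact and $1 \notin B$.
The set $\bigcup_{x \in X} \langle x \rangle$ is a continuous image of $X \times \widehat{\Z}$, so it is also compact.
By Corollary \ref{cor:powers} it is disjoint from $B$.
Hence there is an open normal subgroup $N \leq N_{0}$ of $\G$ such that $XN=X$ and
\[
\langle x \rangle N \cap B = \emptyset \quad \text{for all } x \in X.
\]

By Lemma \ref{lem:artin}, $\rho \cdot \one_{X}$ is a rational combination of functions $\ind_{H}^{\G}(\rho|_{H})$
with $H/N$ cyclic and $H \cap B = \emptyset$. Fix such an $H$ and let $K = \Lambda^{H}$.
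If $\Lambda=\Qbar$ then $H$ contains no complex conjugation, and so $K$ is totally imaginary.
The extension $LK/K$ is cyclic, and it is unramified at the infinite places and at the finite places not above $S$.
Since $H \cap Z_{S} \subset N_{0}$, every place of $K$ above $S$ splits completely in $LK$.
Thus every linear character of $\Gal(LK/K)$ is an ideal class character of the required kind.
As $\rho|_{H}$ is a rational combination of these, the result follows.
\end{proof}

\begin{corollary}\label{cor:cutoff}
\begin{enumerate}
\item[(i)] Every $\Q$-valued element of $\Q R(\G)$ lies in $J_{S}'$ for every $S$.
\item[(ii)] Let $\rho \in \Q R(\G)$ be unramified outside $S$ and let $Y$ be a stable clopen set with
$Y \cap X(\rho) \cap Z_{S} = \emptyset$. Then $\rho \cdot \one_{Y} \in J_{S}'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $\Lambda=\Qbar$, we first subtract a constant so that the function vanishes at $c$.
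It is then a rational combination of the indicator functions of its non-zero level sets.
Apply Proposition \ref{prop:cutoff} to each level set, with $\rho=1$, $L=\Q$ and $S=\emptyset$.
The proof of the proposition produces only trivial characters $\xi$, and these are allowed for every $S$.

(ii) The function $\rho \cdot \one_{Y \setminus X(\rho)}$ is $\Q$-valued,
and Proposition \ref{prop:cutoff} applies to $\rho \cdot \one_{Y \cap X(\rho)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:induction}}
Let $P_{\varepsilon} \subset \Q R(\Gamma)$ be the $\Q$-span of the characters $\ind_{F}^{\Q} \chi$ with $F$ totally real and
$\chi$ linear of parity $\varepsilon$. We must show that $\rho \in J_{S} + P_{\varepsilon}$, where $J_{S}$ is formed with $\Lambda=\Qbar$.
Enlarging $S$, we may suppose that it is non-empty and that $\rho$ is unramified outside $S$.

If $\varepsilon=1$ let $\eta=1$. If $\varepsilon=-1$ let $\eta$ be the character of an imaginary quadratic field in which all primes in $S$ split.
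In both cases $\eta$ is trivial on $Z_{S}$. Artin's induction theorem for $\Gamma^{+}$ gives
\begin{equation}\label{eq:parity}
\eta \cdot \Q R(\Gamma^{+}) \subset P_{\varepsilon}.
\end{equation}
Moreover $1 \in J_{S} + P_{\varepsilon}$. This is clear if $\varepsilon=1$, and otherwise it follows from $1=(1+\eta)-\eta$.
It therefore suffices to prove that $\rho \in J_{S}' + P_{\varepsilon}$.

By Lemmas \ref{lem:schmidt} (ii) and \ref{lem:extension} there is $\psi \in \Q R(\Gamma^{+})$ that agrees with $\rho$ on $Z_{S}$.
Choose a finite set of primes $T$, disjoint from $S$, such that $\psi$ and $\eta$ are unramified outside $S \cup T$.
By Lemma \ref{lem:schmidt} (i) and the fact that $1 \notin X(\psi)$, the stable closed subsets
$Z_{S}^{+}$ and $Z_{T}^{+} \cap X(\psi)$ of $\Gamma^{+}$ are disjoint.
Choose a stable clopen subset of $\Gamma^{+}$ that contains the first and misses the second, and let $W$ be its preimage in $\Gamma$.
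By \eqref{eq:parity} we have
\[
\psi' := \eta \psi \cdot \one_{W} \in P_{\varepsilon}.
\]

The function $\rho - \psi'$ vanishes on $Z_{S}$, so its support $Y$ is a stable clopen set disjoint from $Z_{S}$. We have
\[
\rho - \psi' = \rho \cdot \one_{Y} - \eta\psi \cdot \one_{Y \cap W}.
\]
The first term on the right lies in $J_{S}'$ by Corollary \ref{cor:cutoff} (ii).
For the second, note that $X(\eta\psi)$ is the preimage of $X(\psi)$.
The set $Y \cap W \cap X(\eta\psi)$ misses $Z_{S}$ by the choice of $Y$, and it misses $Z_{T}$ by the choice of $W$.
Hence the second term lies in $J_{S \cup T}' \subset J_{S}'$, again by Corollary \ref{cor:cutoff} (ii).
Thus $\rho - \psi' \in J_{S}'$, as required. \qed

\subsection{Optimality}\label{subsec:optimal}
A character induced from an ideal class character takes rational values on every inertia group.
So the terms in Theorem \ref{thm:induction} (ii) are needed. The multiplier is needed as well, even if both parities are allowed.

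\begin{prop}\label{prop:optimal}
Let $p \geq 5$ be prime. There is a non-zero homomorphism $q : R(\Gamma) \rightarrow \F_{p}$ that vanishes on every character
induced from an ideal class character, and on every character induced from a linear character of a totally real field of parity $1$ or $-1$.
\end{prop}

\begin{proof}
Let $k=\Q(\sqrt{-1})$ and choose distinct primes $\ell_{1},\ell_{2} \equiv -1 \bmod 4p$.
Let $\chi_{i}$ be a ring class character of $k$ of order $p$ and conductor $\ell_{i}$.
Together these cut out a Galois extension of $\Q$ with group $(\Z/p)^{2} \rtimes \Z/2$, where $c$ acts by inversion.
Let $\Gamma_{0}$ be the closed normal subgroup of $\Gamma$ generated by all products of two complex conjugations.
Then $\Gamma_{0}$ maps onto $(\Z/p)^{2}$.

Fix a primitive $p$-th root of unity $\zeta$.
In an inertia group at $\ell_{1}$, choose a pro-$p$ element $\tau$ with $\chi_{1}(\tau)=\zeta$; then $\chi_{2}(\tau)=1$.
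Let $\Pi$ be a Sylow pro-$p$ subgroup of $\Gamma$ containing $\tau$.
As $\Pi \cap \Gamma_{0}$ is a Sylow subgroup of $\Gamma_{0}$, it contains an element $g$ with $\chi_{1}(g)=1$ and $\chi_{2}(g)=\zeta$.
Let $P$ be the pro-$p$ group generated by $\tau$ and $g$.
Then $\Hom(P,\mu_{p})$ consists of the characters $\lambda_{a,b}$ with $\lambda_{a,b}(\tau)=\zeta^{a}$ and $\lambda_{a,b}(g)=\zeta^{b}$,
where $a,b \in \F_{p}$. Define
\[
q(\rho) := \sum_{a,b \in \F_{p}} ab \, \langle \rho|_{P}, \lambda_{a,b} \rangle_{P} \in \F_{p}.
\]
The restriction of $\ind_{k}^{\Q}(\chi_{1}\chi_{2})$ to $P$ is $\lambda_{1,1}+\lambda_{-1,-1}$, and so $q$ takes the value $2$ on this character.

In a representation induced from a character of parity $\varepsilon$, every complex conjugation acts as the scalar $\varepsilon$.
Hence $g$ acts trivially, only terms with $b=0$ occur, and $q$ vanishes.

Now let $\xi$ be an ideal class character of $K$.
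By Mackey's formula, the restriction of $\ind_{K}^{\Q}\xi$ to $P$ is a sum of characters $\ind_{H}^{P}\xi'$,
where $H$ is open in $P$ and $\xi'$ is the restriction of a conjugate of $\xi$.
Such a summand contributes $\sum ab$, the sum being over the pairs $(a,b)$ with $\lambda_{a,b}|_{H}=\xi'$.
If $H=P$ then $\xi'(\tau)=1$ because $\xi$ is unramified, and so $a=0$.
If $H \neq P$ then $H$ lies in a normal subgroup of index $p$, and so the set of pairs is a disjoint union of affine lines.
A polynomial of degree at most $2<p-1$ sums to zero over any such line.
\end{proof}

\section{Stark's conjecture and the strong Stark conjecture}

\subsection{Formal properties and known cases}\label{subsec:formal}
Let $L/K$ be a finite Galois extension of number fields with group $G$, and let $\Sigma$ be a finite set of places of $K$
containing the infinite ones. Let $U$ be the group of $\Sigma$-units of $L$ and let $\mathcal{X}$ be the group of divisors of degree zero
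supported on the places of $L$ above $\Sigma$.
For a $\Q[G]$-isomorphism $f : \Q \otimes \mathcal{X} \rightarrow \Q \otimes U$ and $\chi \in R(G)$, put
\[
A(\chi) = A(\chi,f) := R(\chi,f)/L_{\Sigma}^{*}(0,\chi) \in \C^{\times},
\]
where $R(\chi,f)$ is the Stark regulator.
Stark's conjecture for $\chi$ asserts that $A(\chi^{\sigma}) = \sigma(A(\chi))$ for all $\sigma \in \Aut(\C)$.
It is equivalent to the conjecture at $s=1$ by \cite[Chapitre I, Th\'eor\`eme 8.4]{Tate}.
We shall use the following results.

\begin{enumerate}
\item[(a)] The map $\chi \mapsto A(\chi)$ is a homomorphism, and it is invariant under induction and inflation for compatible choices of $\Sigma$ and $f$.
A change of $\Sigma$ or $f$ multiplies it by a homomorphism $a$ with $a(\chi^{\sigma})=\sigma(a(\chi))$ for all $\sigma$
(see \cite[Chapitre I, \S\S 6--7]{Tate}).
Hence the elements of $R(\Gamma)$ for which $A$ is algebraic form a subgroup, as do those satisfying Stark's conjecture.
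A character $\chi$ of $K$ has either property if and only if $\ind_{K}^{\Q}\chi$ does.
\item[(b)] If $\chi$ satisfies Stark's conjecture, let $\mathfrak{q}(\chi)$ be the quotient of the two fractional ideals of $\Q(\chi)$
whose equality is the strong Stark conjecture \cite[Conjecture 2.2]{Chinburg}.
It is independent of all choices and invariant under induction and inflation, and it is multiplicative in $\chi$ after extension of ideals to a common field
(see \cite[Chapitre II, \S\S 6--7]{Tate} and \cite[\S 2]{Chinburg}).
The $p$-part of the conjecture says that $\mathfrak{q}(\chi)$ is prime to $p$.
\item[(c)] Stark's conjecture holds for every totally odd linear character of a totally real field.
This follows from Siegel's theorem \cite{Siegel}; see \cite[Chapitre III, Th\'eor\`eme 1.2]{Tate}.
\item[(d)] For the same characters and every odd prime $p$, the $p$-part of the strong Stark conjecture holds.
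This is the main result of \cite{Nickel}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:stark}}
Let $\chi$ be an Artin character of $K$, and apply Theorem \ref{thm:induction} to $\rho=\ind_{K}^{\Q}\chi$ with $\varepsilon=-1$.
Under the hypothesis of (i), facts (a) and (c) show that $A(\chi)^{n}$ is algebraic, and hence so is $A(\chi)$.
Under the hypothesis of (ii), they show that Stark's conjecture holds for $n\rho$, and hence for $n\chi$.
Under the hypotheses of (iii), facts (b) and (c) give
\[
\mathfrak{q}(\chi)^{n} = \prod_{i} \mathfrak{q}(\xi_{i})^{a_{i}} \prod_{k} \mathfrak{q}(\chi_{k})^{b_{k}}.
\]
By hypothesis and by (d), every factor on the right is prime to $p$. So $\mathfrak{q}(\chi)$ is prime to $p$. \qed

\begin{remark}
The proof shows that for any fixed finite set of primes $S$, one may replace $\mathcal{C}$ by the subcollection of characters
that are trivial on all prime ideals above $S$.
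Proposition \ref{prop:optimal} shows that the multiplier in (ii) cannot be removed by an argument of this kind.
\end{remark}

\subsection{The leading term conjectures}
We use the notation of \cite[\S 9]{JN}.

\begin{corollary}
Suppose that $\LTC^{\tors}(M'/M,0)$ holds for every unramified cyclic extension $M'/M$ of totally imaginary number fields.
Let $L/K$ be a finite Galois extension of number fields for which $\Rat(L/K)$ holds, and let $r \in \{0,1\}$.
Then $\LTC_{p}^{\tors}(L/K,r)$ holds for every odd prime $p$, and $\LTC_{p}(L/K,r)$ holds for every odd prime $p \nmid [L:K]$.
\end{corollary}

\begin{proof}
The assertion $\LTC^{\tors}(-,0)$ is equivalent, prime by prime, to the strong Stark conjecture for all characters of the extension
(see \cite[Proposition 4.4 (ii)]{BB}). Hence Theorem \ref{thm:stark} (iii) gives $\LTC_{p}^{\tors}(L/K,0)$ for odd $p$.
The remaining assertions follow from \cite[Corollary 9.6]{JN}.
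\end{proof}

\section{The $p$-adic Stark conjecture at $s=1$}

\subsection{The defect}
Fix a prime $p$ and a field isomorphism $j : \C \cong \C_{p}$.
By \cite[Proposition 5.1]{JN}, the $p$-adic Stark conjecture at $s=1$ for the trivial character of a totally real field
is equivalent to Leopoldt's conjecture at $p$ for that field.
The hypotheses of both theorems below therefore imply Leopoldt's conjecture at $p$ for all totally real fields,
and we assume this throughout the section.

Let $E/F$ be a finite Galois extension of totally real number fields and let $\chi \in R(\Gal(E/F))$.
The comparison period $\Omega_{j}(\chi^{j})$ of \cite[\S 4.3]{JN} is then non-zero, and we define
\[
\delta_{j}(\chi) := \frac{L_{p,\Sigma}^{*}(1,\chi^{j})}{\Omega_{j}(\chi^{j}) \cdot j(L_{\Sigma}^{*}(1,\chi))} \in \C_{p}^{\times},
\]
where $\Sigma$ contains the places above $p$ and $\infty$. The conjecture asserts that these quotients are all equal to $1$.
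By \cite[Lemma 4.6 and Remarks 4.10 and 4.12]{JN}, $\delta_{j}$ is a homomorphism that is independent of $\Sigma$
and invariant under induction and inflation.
Let $\overline{\delta}_{j}$ be its composite with the projection to the uniquely divisible group
$V := \C_{p}^{\times}/(\C_{p}^{\times})_{\tors}$. Then $\overline{\delta}_{j}$ extends uniquely to $\Q R(\Gamma^{+})$.

\subsection{Local constants}
For each prime $\ell$ we use Lemma \ref{lem:schmidt} (ii) to identify $\Gamma_{\ell} := \Gal(\overline{\Q}_{\ell}/\Q_{\ell})$
with a decomposition group in $\Gamma^{+}$.
In this subsection $Z_{S}$ and $J_{S}$ are formed with $\Lambda=\Qtr$.

\begin{theorem}\label{thm:p-adic}
Suppose that the $p$-adic Stark conjecture at $s=1$ holds for every ideal class character of every totally real number field.
Then there are homomorphisms $e_{\ell} : R(\Gamma_{\ell}) \rightarrow V$, one for each prime $\ell$,
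that are trivial on unramified characters and on rational-valued characters, such that
\[
\overline{\delta}_{j}(\rho) = \prod_{\ell} e_{\ell}(\rho|_{\Gamma_{\ell}}) \quad \text{for all } \rho \in R(\Gamma^{+}).
\]
\end{theorem}

\begin{remark}
In particular, under this hypothesis two totally even Artin characters of $\Q$ have the same defect, up to a root of unity,
as soon as they agree locally at every prime at which either is ramified.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:p-adic}]
The hypothesis implies that $\overline{\delta}_{j}$ is trivial on $J := J_{\emptyset}$.
Let $\theta \in R(\Gamma_{\ell})$. By Lemma \ref{lem:extension} it extends to some $\psi \in \Q R(\Gamma^{+})$.
Let $T$ be the set of primes other than $\ell$ at which $\psi$ is ramified.
Call a stable clopen set $W \supset Z_{\ell}$ \emph{small} for $\psi$ if $W \cap X(\psi) \cap Z_{T} = \emptyset$.
Small sets exist by Lemma \ref{lem:schmidt} (i), and we put
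\[
e_{\ell}(\theta) := \overline{\delta}_{j}(\psi \cdot \one_{W}).
\]
If $W' \subset W$ are both small, then $\psi \cdot \one_{W \setminus W'} \in J$ by Corollary \ref{cor:cutoff} (ii) with $S=T \cup \{\ell\}$.
So the value does not depend on $W$.
Two extensions of $\theta$ agree on a stable clopen neighbourhood of $Z_{\ell}$, so it does not depend on $\psi$ either.
Choosing a set that is small for $\psi_{1}$, $\psi_{2}$ and $\psi_{1}+\psi_{2}$ shows that $e_{\ell}$ is a homomorphism.

If $\theta$ is rational-valued then we can choose $W$ disjoint from $X(\psi)$, and $e_{\ell}(\theta)=1$ by Corollary \ref{cor:cutoff} (i).
Suppose that $\theta$ is an unramified linear character.
The class of $\ell$ in $(\Z/(\ell^{m}-1))^{\times}/\{\pm 1\}$ has order $m$ for all $m \geq 3$,
so we can take $\psi$ to be an even Dirichlet character that is unramified at $\ell$.
Then $e_{\ell}(\theta)=1$ by Corollary \ref{cor:cutoff} (ii) with $S=T$.

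Finally, let $\rho \in R(\Gamma^{+})$ be unramified outside $S$.
The closed stable sets $Z_{\ell} \cap X(\rho)$ for $\ell \in S$ are pairwise disjoint.
Choose pairwise disjoint stable clopen neighbourhoods $Y_{\ell} \subset X(\rho)$ of them.
Then $W_{\ell} := Y_{\ell} \cup (\Gamma^{+} \setminus X(\rho))$ contains $Z_{\ell}$ and is small for $\rho$.
Put $Y = X(\rho) \setminus \bigcup_{\ell \in S} Y_{\ell}$, which is disjoint from $Z_{S}$. The function
\[
\rho - \sum_{\ell \in S} \rho \cdot \one_{W_{\ell}} - \rho \cdot \one_{Y}
\]
vanishes on $X(\rho)$ and is $\Q$-valued elsewhere.
By Corollary \ref{cor:cutoff}, both this function and $\rho \cdot \one_{Y}$ lie in $J$.
Applying $\overline{\delta}_{j}$ gives the asserted formula.
\end{proof}

\subsection{Dirichlet twists of Dedekind zeta functions}
If $F$ is totally real and $\psi$ is an even Dirichlet character, then $\ind_{F}^{\Q}(\psi|_{F})$ is the product of a permutation character
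and an absolutely abelian character. The conjecture is treated in \cite{JN} for each of the two factors, but not for their product.

\begin{theorem}\label{thm:twists}
Suppose that the $p$-adic Stark conjecture at $s=1$ holds for the restriction of every even Dirichlet character to every totally real number field.
Let $E/F$ be a finite Galois extension of totally real number fields whose group $G$ has exponent $e$, and let $\chi \in R(G)$.
For each prime $\ell \mid e$ let $\kappa_{\ell}$ be a Dirichlet character that factors through the cyclotomic $\Z_{\ell}$-extension of $\Q$.
Then $\delta_{j}(\varphi)$ is a root of unity, where
\[
\varphi := \chi \cdot \prod_{\ell \mid e} (1-\kappa_{\ell}|_{F}).
\]
In particular, if $G$ is an $\ell$-group then $\overline{\delta}_{j}(\chi \cdot \kappa_{\ell}|_{F}) = \overline{\delta}_{j}(\chi)$ for every such $\kappa_{\ell}$.
\end{theorem}

\begin{proof}
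Let $m$ be the product of $e$ and the orders of the $\kappa_{\ell}$,
and let $B$ be the subfield of degree $m$ of the cyclotomic $\widehat{\Z}$-extension of $\Q$.
Put $\G = \Gal(\Qtr/F)$ and $N = \Gal(\Qtr/EB)$.
The set $X$ of elements $x \in \G$ with $\kappa_{\ell}(x) \neq 1$ for all $\ell \mid e$ is a stable union of cosets of $N$,
and $\varphi = \varphi \cdot \one_{X}$.

Let $x \in X$. For each $\ell \mid e$, the $\ell$-part of the image of $x$ in the cyclic group $\Gal(B/\Q)$ lies outside $\ker \kappa_{\ell}$.
By the choice of $m$, the order of this image is therefore divisible by $e$.
So any power of $x$ that is trivial on $B$ is trivial on $E$, and $\langle x \rangle N/N$ injects into $\Gal(B/\Q)$.
Hence for $N \leq H \leq \langle x \rangle N$, every linear character of $H/N$ is the restriction of a Dirichlet character of $B$.
Lemma \ref{lem:artin} now expresses $\varphi$ as a rational combination of characters induced from such restrictions,
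and so $\overline{\delta}_{j}(\varphi)=1$.
\end{proof}

\end{document}
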